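# Open Schoen–Yau–Schick manifolds: a short proof by doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Wang, Wu and Zhu proved that an open Schoen–Yau–Schick (SYS) manifold of dimension $3\le n\le7$ has no complete metric of positive scalar curvature (PSC). We deduce this from the classical closed case, using one minimization, the coarea formula and doubling. A last section, not needed for their theorem, shows that the reduction works in every dimension.

## 1. Statement and prior work

Homology has integer coefficients. A class in $H_2(M,U)$ is *spherical* if it is a sum of classes of maps $S^2\to M$ and $(D^2,S^1)\to(M,U)$.

**Theorem 1** (Shi–Wang–Wu–Zhu). *Let $M^n$, $3\le n\le7$, be an oriented manifold with a complete PSC metric. Let $K\subset M$ be compact, with orientation class $[M]_K\in H_n(M,M\setminus K)$. Write $M\setminus K=U_s\sqcup U_b$ with $U_s,U_b$ open, possibly empty. Then for all $\beta_1\in H^1(M,U_b)$ and $\beta_2,\dots,\beta_{n-2}\in H^1(M)$, the class*
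$$\tau_K=[M]_K\frown(\beta_1\smile\dots\smile\beta_{n-2})\in H_2(M,U_s)$$
*is spherical.*

This is the main theorem of [SWWZ] with the language of ends unpacked. There one fixes $V\subset M$ with compact boundary and takes $\beta_1\in\varinjlim_K H^1(M,V^c\setminus K)$. The manifold is SYS if, for some such data and some closed $\Omega$ with $\overline{\Omega\,\Delta\,V^c}$ compact, the cap product restricts to a non-spherical class $\tau|_\Omega\in H_2(M,M\setminus\Omega)$.

Choose $K\supset\partial V\cup(\Omega\cap V)$ so large that $\beta_1$ is defined on $(M,V^c\setminus K)$. Put $U_s=V\setminus K$ and $U_b=V^c\setminus K$. Then $\tau|_\Omega$ is the image of $\tau_K$, so Theorem 1 rules out complete PSC metrics on SYS manifolds.

If $M\setminus\Omega$ is disconnected, the Hurewicz image in [SWWZ] means the subgroup generated over all base points, as in their proof. With a single base point, $(S^1\times\mathbb R^2)\#(S^1\times\mathbb R^2)$ would be a counterexample.

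The geometric input is the following.

**Theorem 2.** *In a complete PSC manifold of dimension $n\ge3$, every compact set lies in the interior of a smooth compact domain $X$ whose double $DX$ admits a PSC metric.*

### Previously known

The closed case of Theorem 1 is due to Schoen–Yau [SY] and Schick [Sc]. Jia [J] recently extended it to all dimensions.

The proof in [SWWZ] uses weighted free-boundary slicings, warped products, width estimates and a quantitative description of the final surface. It needs a separate construction when $U_b\ne\emptyset$. For $U_b=\emptyset$, the same method reaches $n\le11$ [BHHSZ, Lemma 5.6].

For oriented manifolds with $n\le7$, Theorem 2 is known. It follows from S. Chen's recent result [Ch, Proposition 1.11], which adapts work of Wang–Zhu [WZ], together with Gromov–Lawson doubling [GL]. The idea of cutting along a minimizing $\mu$-bubble to obtain a positive conformal form is due to Wang–Zhu and Chen.

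Their argument constructs a measurable calibration by duality, uses normal traces of divergence-measure fields, and solves a Robin eigenvalue problem. Chen notes that many known obstructions follow, and treats aspherical summands. I have not found Theorem 1 deduced in this way.

### What is new

1. **The reduction (§4).** Gluing four copies of $X$ reduces Theorem 1 to the closed case. Both kinds of ends are handled at once, and none of the tools from [SWWZ] listed above is needed.
2. **A shorter proof of Theorem 2 for $n\le7$ (§§2–3).** One substitution in a coarea inequality replaces the calibration, which is dual to that inequality. The double is then smoothed directly. This removes the duality theorem, the divergence-measure fields, the boundary value problem and the doubling theorem.
3. **Theorem 2 for $n\ge8$ (§5).** Combined with Jia's preprint, it gives Theorem 1 in every dimension. To my knowledge both statements are new. (According to [Ch], Wang and Zhu have extended their theorem on quadratic curvature decay to all dimensions. I have not consulted that paper.)

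The whole proof of Theorem 1, including the closed case, is in §§2–4. Besides textbook facts on BV functions and first eigenfunctions, it uses two classical results, both for $n\le7$. Mean curvature $H$ is taken with respect to the outer normal, so that Euclidean balls have $H>0$. We write $P$ for perimeter.

- **(G1)** If $h$ is smooth, a local minimizer of $P(F)+\int_Fh$ has smooth boundary, with $H=-h$. See [Mo] and [ZZ, Theorem 2.2].
- **(G2)** In a closed oriented Riemannian $n$-manifold, every class in $H_{n-1}$ is an integer combination of closed, oriented, embedded, stable minimal hypersurfaces. See [Fe] and [Si, §37].

## 2. Choosing the domain

For a compact Riemannian manifold $X$ with scalar curvature $R$, put
$$Q_X(\varphi)=\int_X\big(4|\nabla\varphi|^2+R\varphi^2\big)+2\int_{\partial X}H\varphi^2,\qquad \|\varphi\|^2=\int_X\big(|\nabla\varphi|^2+\varphi^2\big).$$
Call $X$ *positive* if there is $c>0$ with $Q_X(\varphi)\ge c\|\varphi\|^2$ for all smooth $\varphi$.

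**Proposition 3.** *In a complete PSC manifold $M^n$ with $3\le n\le7$, every compact set $K$ lies in the interior of a positive smooth compact domain.*

*Proof.* We may assume that $M$ is connected.

**The function $h$.** Smoothing half the distance to a point and subtracting a constant gives a smooth proper function $r$, bounded below, with $|\nabla r|\le1$ and $r<0$ on $K$. We may assume that $0$ is a regular value. Choose a regular value $T>4$ with
$$\frac{12}{T-3}<\min_{\{r\le3\}}R.$$
Let $\xi$ be a smooth vector field with $|\xi|\le1$ that equals $\nabla r/|\nabla r|$ near $\{r=0\}\cup\{r=T\}$.

As is usual for $\mu$-bubbles [G23, CL], define on $\{r<T\}$
$$h=\frac{3\chi(r)}{T-r}.$$
Here $\chi$ is smooth and nondecreasing, $\chi(1)=0$, $\chi'\le1$ on $[1,3]$, and $\chi=1$ on $[3,\infty)$. We take $\chi(0)$ so negative that $h+\operatorname{div}\xi<0$ on $\{r\le0\}$.

The function $h_+=\max(h,0)$ vanishes for $r\le1$. For $1<r\le3$ we have $2|\nabla h_+|\le12/(T-3)$. For $r>3$ we have $2|\nabla h_+|\le\frac23h_+^2$. Hence, for some $c\in(0,1]$,
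$$R+\tfrac23h_+^2-2|\nabla h_+|\ge c\quad\text{a.e. on }\{r<T\}.\tag{1}$$

**Minimization.** Put
$$M_0=\{r\le0\},\qquad M_1=\{r\le T-2\delta\},\qquad M_2=\{r\le T-\delta\}.$$
For small $\delta$, the field $\xi$ is the outer unit normal of each $M_i$, and $h+\operatorname{div}\xi\ge1$ on $M_2\setminus M_1$. By BV compactness, there is a set $X$ minimizing
$$E(F)=P(F)+\int_Fh$$
among subsets of $M_2$.

Every bounded set satisfies $P(F)\ge\int_F\operatorname{div}\xi$, with equality for $F=M_i$. Combined with $P(F\cup M_i)+P(F\cap M_i)\le P(F)+P(M_i)$, this gives
$$P(F\cup M_i)\le P(F)+\int_{M_i\setminus F}\operatorname{div}\xi,\qquad P(F\cap M_i)\le P(F)-\int_{F\setminus M_i}\operatorname{div}\xi.\tag{2}$$
Comparing $X$ with $X\cup M_0$ and with $X\cap M_1$ now shows that $M_0\subset X\subset M_1$, up to null sets. So the constraint is inactive. By (G1), $X$ is a smooth compact domain with $H=-h$. Its interior contains $K$.

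**Positivity.** Let $\psi\ge0$ be Lipschitz on $X$, and put $m=\max\psi$ and $w=(m-\psi)1_X$. Each set $\{w>t\}$ with $0<t<m$ is a competitor. By the coarea formula,
$$mE(X)\le\int_0^mE(\{w>t\})\,dt=\int_X|\nabla\psi|+\int_{\partial X}(m-\psi)+\int_Xh(m-\psi).$$
That is,
$$\int_{\partial X}\psi\le\int_X\big(|\nabla\psi|-h\psi\big).\tag{3}$$

Take $\psi=h_+\varphi^2$. Using $-H\le h_+$, then $4ab\le\frac43a^2+3b^2$, and then (1), we get
$$\begin{aligned}
-2\int_{\partial X}H\varphi^2
&\le\int_X\Big[(2|\nabla h_+|-2h_+^2)\varphi^2+4h_+|\varphi||\nabla\varphi|\Big]\\
&\le\int_X\Big[(2|\nabla h_+|-\tfrac23h_+^2)\varphi^2+3|\nabla\varphi|^2\Big]\\
&\le\int_X\Big[(R-c)\varphi^2+3|\nabla\varphi|^2\Big].
\end{aligned}\tag{4}$$
Thus $Q_X(\varphi)\ge c\|\varphi\|^2$. ∎

## 3. Doubling

**Lemma 4.** *(a) If $X$ is positive, then $DX$ is positive for some smooth metric.*

*(b) A closed positive manifold of dimension $n\ge3$ admits a PSC metric.*

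*Proof.* (a) We use the familiar fact that mean curvature acts as scalar curvature concentrated on the seam; compare [Mi].

Near $\partial X$ write $g=ds^2+\gamma_s$, where $s$ is the distance to $\partial X$. Then $\operatorname{tr}_\gamma\partial_s\gamma=-2H$ at $s=0$. The double $DX=X\cup X'$ carries a continuous metric $g_0$, equal to $ds^2+\gamma_{|s|}$ near the seam. Norms below refer to $g_0$.

Fix a smooth even convex function $\lambda$ with $\lambda(s)=|s|$ for $|s|\ge1$, and put $\lambda_\varepsilon(s)=\varepsilon\lambda(s/\varepsilon)$. On $\{|s|\le\varepsilon\}$, replace $g_0$ by $ds^2+\gamma_{\lambda_\varepsilon(s)}$. This gives a smooth metric $g_\varepsilon=g_0+O(\varepsilon)$ on $DX$.

A metric $ds^2+k_s$ has scalar curvature
$$R_k-\operatorname{tr}_kk''+\tfrac34|k'|^2-\tfrac14(\operatorname{tr}_kk')^2.$$
On $\{|s|\le\varepsilon\}$ we have $0\le\lambda_\varepsilon\le\varepsilon$, $|\lambda_\varepsilon'|\le1$ and $\lambda_\varepsilon''=O(1/\varepsilon)$. So on this set
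$$R_{g_\varepsilon}\,dV_{g_\varepsilon}=\big(2H\lambda_\varepsilon''+O(1)\big)\,dA\,ds.$$

By the trace theorem, $\int_{|s|\le\varepsilon}\varphi^2=O(\varepsilon)\|\varphi\|^2$. Put $I(s)=\int_{\partial X}H\varphi(\cdot,s)^2\,dA$. For $|s|\le\varepsilon$,
$$|I(s)-I(0)|\le C\int_{|s|\le\varepsilon}|\varphi||\nabla\varphi|=O(\sqrt\varepsilon)\|\varphi\|^2.$$
Since $\lambda_\varepsilon''\ge0$ has integral $2$, the seam contributes $4I(0)$ up to this error. Therefore
$$Q_{(DX,g_\varepsilon)}(\varphi)=Q_X(\varphi|_X)+Q_{X'}(\varphi|_{X'})+O(\sqrt\varepsilon)\|\varphi\|^2.$$
Take $\varepsilon$ small.

(b) Since $\frac{4(n-1)}{n-2}>4$, the operator $-\frac{4(n-1)}{n-2}\Delta+R$ has positive first eigenvalue on each component. If $u>0$ is a first eigenfunction, then $u^{4/(n-2)}g$ has PSC. ∎

Proposition 3 and Lemma 4 prove Theorem 2 for $n\le7$.

## 4. Proof of Theorem 1

We include the classical closed case for completeness.

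**Lemma 5** ([SY, Sc]). *Let $Y^n$, $2\le n\le7$, be closed, oriented and positive. For all $\alpha_j\in H^1(Y)$, the class $[Y]\frown(\alpha_1\smile\dots\smile\alpha_{n-2})$ is spherical.*

*Proof.* If $n=2$, test $Q_Y$ on the indicator function of a component. By Gauss–Bonnet, the component is a sphere.

If $n\ge3$, give $Y$ a PSC metric by Lemma 4(b). By (G2), $[Y]\frown\alpha_1$ is a combination of stable minimal hypersurfaces $\Sigma$. Stability and the Gauss equation give
$$\int_\Sigma\big(2|\nabla\varphi|^2+R_\Sigma\varphi^2\big)\ge\int_\Sigma\big(R_Y+|\mathrm{II}|^2\big)\varphi^2.$$
So each $\Sigma$ is positive. Apply induction to $\Sigma$ and the restrictions of $\alpha_2,\dots,\alpha_{n-2}$. ∎

*Proof of Theorem 1.* Take $X$ from Theorem 2, with $K$ in its interior. Put $\partial_s=\partial X\cap U_s$ and $\partial_b=\partial X\cap U_b$. Let $\beta\in H^{n-2}(X,\partial_b)$ be the restriction of $\beta_1\smile\dots\smile\beta_{n-2}$. By naturality, $\tau_K$ is the image of
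$$\tau_X=[X,\partial X]\frown\beta\in H_2(X,\partial_s).$$
It suffices to show that $\tau_X$ is spherical.

Let $W=X\cup_{\partial_s}X'$ be the double along $\partial_s$ only, and let $Y=W\cup_{\partial W}W'$ be the double of $W$. Let $p:W\to X$ and $q:Y\to W$ be the folding maps. Since $\partial W=p^{-1}(\partial_b)$, we have a class
$$\tau_W=[W,\partial W]\frown p^*\beta\in H_2(W).$$

**The class $\tau_W$ is spherical.** The closed oriented manifold $Y$ consists of four copies of $X$, glued in a cycle alternately along $\partial_s$ and $\partial_b$. It is therefore a two-sheeted cover of $DX$, and so has a PSC metric.

Let $\alpha_1\in H^1(Y)$ be the extension by zero of $p^*\beta_1\in H^1(W,\partial W)\cong H^1(Y,W')$. For $j\ge2$ let $\alpha_j=q^*p^*\beta_j$. The product of the $\alpha_j$ is the extension by zero of $p^*\beta$. Its Poincaré dual is therefore the image of $\tau_W$ in $H_2(Y)$, and this image is spherical by Lemma 5. Applying the retraction $q$ shows that $\tau_W$ is spherical.

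**The class $\tau_X$ is spherical.** By naturality, the restriction map
$$\operatorname{res}:H_2(W)\to H_2(W,X')\cong H_2(X,\partial_s)$$
sends $\tau_W$ to $\tau_X$. It remains to check that it sends spheres to spherical classes.

Let $\sigma:S^2\to W$ be transverse to $\partial_s$. The surface $S=\sigma^{-1}(X)$ is bounded by disjoint circles, and $\operatorname{res}[\sigma]$ is represented by $\sigma|_S=p\sigma|_S$. Thus $\operatorname{res}[\sigma]$ lies in the image of
$$(p\sigma)_*:H_2(S^2,\partial S)\to H_2(X,\partial_s).$$
By the exact sequence of the pair, $H_2(S^2,\partial S)$ is generated by $[S^2]$ and by discs bounded by the circles of $\partial S$. So $\operatorname{res}[\sigma]$ is spherical. ∎

## 5. Higher dimensions

This section is not needed for Theorem 1. We prove Proposition 3 for every $n\ge3$. Lemma 4 then gives Theorem 2.

Jia's theorem [J, Theorem 1.1] states that the conclusion of Lemma 5 holds for closed oriented PSC manifolds of every dimension $n\ge3$. Granting it, the argument of §4 proves Theorem 1 for all $n\ge3$.

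The minimizer may now be singular. We lower $h$ on a set of tiny volume, so that the boundary is strongly mean convex near its singular points. Then we cut those points off.

Keep the notation of §2. Fix $C_0$, and consider sets $X\subset M_2$ satisfying
$$P(X)\le P(F)+C_0|X\,\Delta\,F|\quad\text{for all bounded }F.\tag{5}$$
We identify $X$ with its closed support. A boundary point is *regular* if $\partial X$ is a $C^1$ hypersurface near it, and *singular* otherwise. We use these standard facts; see [Ma, Chapters 21, 26, 28] and [Si, §§36–37].

- **(R1)** $|X\cap B(x,s)|\ge c_0s^n$ for $x\in X$ and $s\le1$, with $c_0>0$ independent of $X$.
- **(R2)** Blow-ups of such sets, at scales tending to zero, subconverge to perimeter minimizers in Euclidean space. Limits of singular points are singular. Regular points are dense in the boundary of a minimizer.
- **(R3)** A boundary point is regular if some tangent cone there contains, or is contained in, a half-space.

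### Step 1: Lowering $h$

Put $\kappa=1+\max_{M_2}h_+$. For smooth $f:M\to[0,2\kappa]$, minimize $E_f(F)=E(F)-\int_Ff$ among subsets of $M_2$. By (2), the minimizers contain $M_0$ and satisfy (5), with $C_0$ independent of $f$.

If $f\le f'$, then
$$E_f(F\cap F')+E_{f'}(F\cup F')\le E_f(F)+E_{f'}(F').$$
So every minimizer for $f$ lies in some minimizer for $f'$.

Fix $\rho>0$, and start with $f_0=0$ and a minimizer $X_0$. Suppose that $X_j$ has a singular point $x_j$ outside $\bigcup_{i<j}B(x_i,\rho)$. Increase $f_j$ within $B(x_j,2\rho)$ to a function $f_{j+1}$ equal to $2\kappa$ on $B(x_j,\rho)$. Choose a minimizer $X_{j+1}\supset X_j$ for $f_{j+1}$.

The points $x_j$ are $\rho$-separated, so the process stops. We obtain a function $f$ and a minimizer $X$ whose singular set lies in $O=\bigcup_jB(x_j,\rho)$. On $O$ we have $f=2\kappa$.

### Step 2: The volume of $\operatorname{supp}f$ tends to zero with $\rho$

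Fix finitely many relatively compact charts covering $M_2$. We claim that there is an integer $N$, independent of $\rho$, with the following property. Whenever a coordinate cube of side at most $1/N$ is cut into $N^n$ equal subcubes, one of them contains no $x_j$.

Otherwise, take a counterexample for each $N$ and rescale it to the unit cube. Choose sets $X_j$ whose points $x_j$ tend to the centre. By (R2) they subconverge to a minimizer $F$, which has a regular boundary point $y$ inside the cube.

Now choose sets $X_j$ whose points $x_j$ tend to $y$. They subconverge to a minimizer $F'$ that is singular at $y$. The sets $X_j$ are nested, so $F'\subset F$ or $F\subset F'$. This contradicts (R3) and proves the claim.

Iterating the claim, the $x_j$ lie in at most $C(N^n-1)^m$ cubes of side at most $N^{-m}$. Taking $N^{-m}$ comparable to $\rho$ gives
$$|\operatorname{supp}f|\le C(1-N^{-n})^m\longrightarrow0.$$

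Comparing $X$ with $X\cap M_1$ and using (2) gives $|X\setminus M_1|\le\int f$. For small $\rho$, (R1) therefore keeps $X$ away from $\partial M_2$. So the regular part of $\partial X$ is smooth, with $H=f-h$. In particular $H\ge\kappa+1$ in $O$.

### Step 3: Cutting off the singular set

We construct a smooth compact domain $A\subset X$ with three properties:

- its interior contains $K$;
- it agrees with $X$ outside a compact subset of $O$;
- $H>\kappa$ on $\partial A\cap O$.

This is a local form of Gromov's mean-convex smoothing [G14]; see also [BZ].

Call a smooth function $w$ *admissible* if $\operatorname{tr}_\Pi\nabla^2w>\kappa|\nabla w|$ for every tangent hyperplane $\Pi$ of $M$. Its regular level sets have $H>\kappa$. Conversely, suppose that on a compact set $\nabla w\ne0$ and the level sets of $w$ have $H>\kappa$. Then $e^{Lw}-1$ is admissible there for large $L$.

Choose an open set $O'$ containing the singular set, and $\zeta\in C_c^\infty(O,[0,1])$ equal to $1$ near $\overline{O'}$. Let $d$ be the signed distance to $\partial X$, positive inside. For small $\varepsilon$, put $A_0=\{d\ge\varepsilon\zeta\}$.

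Near $\partial A_0\setminus O'$, the boundary of $A_0$ is smooth and $C^2$-close to $\partial X$. So $A_0$ has a smooth defining function $w_0$, negative inside, on a thin compact neighbourhood $D_0$ of $\partial A_0\setminus O'$. We may take $w_0$ admissible on $D_0\cap\operatorname{supp}\zeta$.

Next let $x\in\partial A_0\cap\overline{O'}$. A nearest point $y\in\partial X$ is regular by (R3). Bend a small piece of $\partial X$ slightly outward, keeping it tangent at $y$, so that $x$ is not a focal point. The distance $d'$ to this piece is smooth near $x$, and $d'\ge d$ with equality at $x$.

By the Riccati equation, the level set of $-d'$ through $x$ has $H\ge\kappa+\frac12-C\varepsilon>\kappa$ at $x$. Here $C$ depends only on the Ricci curvature of $M_2$. The function $\varepsilon-d'-\operatorname{dist}(\cdot,x)^4$ vanishes at $x$ and is negative at all other nearby points of $A_0$.

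Exponentiate this function as above and add a small positive constant. We get an admissible function on a tiny closed ball $D_x\subset\{\zeta=1\}$ that is positive at $x$ and negative on $A_0\cap\partial D_x$. Choose finitely many such functions $w_1,\dots,w_\ell$, on balls $D_1,\dots,D_\ell$, whose positivity sets cover $\partial A_0\cap\overline{O'}$.

Let $\Phi(z)$ be the regularized maximum [De, Lemma I.5.18] of those $w_i(z)$ that are defined. The regularized maximum is smooth, convex and nondecreasing, and it commutes with adding constants. It exceeds the maximum by an arbitrarily small nonnegative amount, and it ignores entries lying more than a small amount below the maximum.

Put $A=A_0\setminus\{\Phi>0\}$. On the compact set $A_0\setminus\bigcup_i\{w_i>0\}$, each $w_i$ is negative along $\partial D_i$. So, for a fine enough regularization, $\Phi$ is smooth near $\partial A$, and $A=\{\Phi\le0\}$ there. Moreover
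$$\nabla\Phi=\sum a_i\nabla w_i,\qquad\nabla^2\Phi\ge\sum a_i\nabla^2w_i,\qquad a_i\ge0,\quad\sum a_i=1.$$
Hence $\Phi$ is admissible along $\partial A\cap\operatorname{supp}\zeta$.

Finally, add a generic small common constant to $w_1,\dots,w_\ell$. Since $\nabla w_0\ne0$, parametric transversality gives $\nabla\Phi\ne0$ on $\partial A$. Then $A$ has the three required properties.

### Step 4: $A$ is positive for small $\rho$

Write $\Gamma_0=\partial A\setminus O$ and $\Gamma_1=\partial A\cap O$. Let $\psi\ge0$ be Lipschitz on $A$. The proof of (3), with $E_f$ in place of $E$ and $w=m1_X-\psi1_A$, gives
$$\int_{\Gamma_0}\psi-\int_{\Gamma_1}\psi\le\int_A\big(|\nabla\psi|-(h-f)\psi\big).\tag{6}$$
We have $-H\le h_+$ on $\Gamma_0$ and $-H\le-h_+-1$ on $\Gamma_1$. Taking $\psi=h_+\varphi^2$ as in (4) gives
$$Q_A(\varphi)\ge c\|\varphi\|^2+2\int_{\Gamma_1}\varphi^2-2\kappa\int_Af\varphi^2.$$

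To bound the last term, use Hölder's inequality, the BV Sobolev inequality for $\varphi^21_A$, and (6) with $\psi=\varphi^2$:
$$\int_Af\varphi^2\le C\|f\|_{L^n}\Big(\|\varphi\|^2+\int_{\partial A}\varphi^2\Big)\le C'\|f\|_{L^n}\Big(\|\varphi\|^2+\int_{\Gamma_1}\varphi^2\Big).$$
The constants do not depend on $\rho$, and $\|f\|_{L^n}\to0$ by Step 2. So $Q_A(\varphi)\ge\frac c2\|\varphi\|^2$ for small $\rho$. ∎
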